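\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}(2n,\R)}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[The foliated Lefschetz theorem in arbitrary codimension]{The foliated Lefschetz hyperplane theorem\\ in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact lamination is $2$--calibrated if it carries a line bundle whose curvature is symplectic on every leaf. The Lefschetz hyperplane theorem is known for the leaves of smooth $2$--calibrated foliations of codimension one. We prove it for all compact $2$--calibrated laminations, with no assumption on the transverse dimension or regularity, and for zero loci of sections of vector bundles. Our divisors meet each leaf in a symplectic subvariety with isolated holomorphic singularities. For a smooth foliation of codimension $q$ they are smooth submanifolds, transverse to the leaves outside a set of dimension at most $q-2$. This bound is sharp, and the theorem is false for everywhere transverse divisors as soon as $q\geq 2$.
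\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

By a theorem of Sullivan \cite{Su79}, tautness of a foliation on a closed $3$--manifold is detected by a closed $2$--form that is positive on the leaves. Asking, in higher dimensions, for a closed $2$--form that is symplectic on the leaves leads to the $2$--calibrated foliations of Ibort and Mart\'inez Torres \cite{IM04}. There the role of the closed transversals is played by the symplectic divisors of Donaldson \cite{Do96}. This theory was developed for smooth foliations of codimension one, but its basic notion makes sense much more generally.

Let $(M,\cF)$ be a \emph{compact lamination} with leaves of dimension $2n$, that is, a compact metrizable foliated space \cite[Ch.~11]{CC}. Nothing is assumed about its local transversals, which may have infinite dimension. Functions, bundles and sections are called smooth if they are smooth along the leaves and all their leafwise derivatives are continuous on $M$. We reserve the word \emph{foliation} for the case in which $M$ is a closed manifold and all the data are $C^\infty$ on $M$.

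\begin{definition}
A compact lamination is \emph{$2$--calibrated} if it is endowed with a Hermitian line bundle $\cL$ and a leafwise unitary connection of curvature $-2\pi i\w$, where $\w$ is symplectic on every leaf.
\end{definition}

For a foliation this amounts to a closed $2$--form of integral class that is symplectic on the leaves. Integrality can always be achieved by perturbing and rescaling the form.

\begin{definition}
A closed submanifold of a $2$--calibrated foliation is \emph{$2$--calibrated} if it is transverse to all the leaves and cuts them in symplectic submanifolds. We coorient it using $\w$.
\end{definition}

The existence statement below is due to Ibort and Mart\'inez Torres. The statement on the leaves is the foliated Lefschetz hyperplane theorem of Mart\'inez Torres, del Pino and Presas; connectedness of $F\cap W_k$ for $n\geq2$ was obtained earlier in \cite{Ma13}.

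\begin{proposition}[\cite{IM04,MPP}]\label{pro:known}
Let $(M^{2n+1},\cF,\w)$ be a $2$--calibrated foliation of codimension one. For $k$ large there is a $2$--calibrated submanifold $W_k$, Poincar\'e dual to $k[\w]$, such that $\pi_j(F,F\cap W_k)=\{1\}$ for every leaf $F$ and $0\le j\le n-1$.
\end{proposition}

Here $\pi_j(F,Z)=\{1\}$ means that every map $(D^j,S^{j-1})\to(F,Z)$ is homotopic, relative to the boundary, to a map into $Z$. For $j=0$ it says that $Z$ is not empty.

Codimension one is used twice in Proposition \ref{pro:known}. First, a tangency between a divisor and a leaf imposes $2n+2$ real conditions, so general position removes it only if $\dim M\le 2n+1$. Second, the Morse theory on non--compact leaves in \cite{MPP} relies on the description of generic functions on codimension one foliations \cite{FW86}. The aim of this paper is to remove the restriction. To do so we allow the singularities that occur in families of hyperplane sections.

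\begin{definition}
A closed subset $Z$ of a symplectic manifold $F^{2n}$ is a \emph{symplectic subvariety of codimension $2r$ with isolated singularities} if it is a symplectic submanifold of codimension $2r$ away from a closed discrete set, and each point of this set lies in a Darboux chart, with values in $\C^n$, in which $Z$ is the zero set of a holomorphic map to $\C^r$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(M,\cF,\w)$ be a compact $2$--calibrated lamination with leaves of dimension $2n$, and let $E\to M$ be a Hermitian vector bundle of rank $r$, $1\le r\le n$. For every $k$ large enough, $E\otimes\cL^k$ has a smooth section whose zero set $W_k$ has the following properties for every leaf $F$:
\begin{enumerate}
\item[(i)] $F\cap W_k$ is a symplectic subvariety of codimension $2r$ with isolated singularities;
\item[(ii)] $\pi_j(F,F\cap W_k)=\{1\}$ for $0\le j\le n-r$;
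\item[(iii)] there is a closed subset $\Delta$ of $F$, disjoint from $W_k$ and contained in a countable union of $C^1$ submanifolds of dimension at most $n+r-1$, such that $F\setminus\Delta$ strongly deformation retracts onto $F\cap W_k$. For a fixed leafwise metric on $M$, the tracks of the deformation have diameter at most $Ck^{-1/2}$, with $C$ independent of $k$ and $F$.
\end{enumerate}
\end{theorem}

The hyperplane theorem is the case $E=\C$. Property (iii) is a uniform version of (ii), which adds to \cite{MPP} even in codimension one. For foliations, the singularities are just tangencies of a smooth submanifold.

\begin{theorem}\label{thm:smooth}
If $\cF$ is a foliation of codimension $q$, the section in Theorem \ref{thm:main} can be chosen $C^\infty$ and transverse to zero. Thus $W_k$ is a closed submanifold, Poincar\'e dual to $c_r(E\otimes\cL^k)$. It can further be arranged that the points at which $W_k$ is not transverse to $\cF$ form a finite union of submanifolds of dimension at most $q-2$, and that $W_k$ cuts the leaves symplectically at all other points.
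\end{theorem}

For $q=1$ there are no tangencies, and we recover Proposition \ref{pro:known}. One would like to have that proposition word for word in every codimension. This is impossible, even if the homology class of the divisor is left free.

\begin{theorem}\label{thm:sharp}\hfill
\begin{enumerate}
\item[(a)] For all $n\ge1$ and $q\geq2$ there is a $2$--calibrated foliation of dimension $2n$ and codimension $q$ in which, for $k$ large, no $2$--calibrated submanifold is dual to $k[\w]$, and the bound $q-2$ of Theorem \ref{thm:smooth} is attained for $E=\C$.
\item[(b)] For $n=2$ and all $q\geq 2$ there is one in which no $2$--calibrated submanifold $W$ of codimension two satisfies $\pi_0(F,F\cap W)=\pi_1(F,F\cap W)=\{1\}$ for all leaves $F$.
\item[(c)] For all $n\geq2$ and $q=2(n+1)^2$ there is one with no non--empty $2$--calibrated submanifold of codimension two.
\end{enumerate}
\end{theorem}

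When transverse Donaldson divisors do exist, they too satisfy the Lefschetz theorem in any codimension; see Proposition \ref{pro:transverse}.

The main application in \cite{MPP} is that the transverse geometry of a $2$--calibrated foliation of codimension one is carried by a $3$--manifold. It extends as follows.

\begin{corollary}
A $2$--calibrated foliation of codimension $q$ contains a closed submanifold $W$ of dimension $q+2$ which meets each leaf in a connected symplectic surface with isolated singularities. Moreover, $W$ contains a total transversal $T$ of $\cF$, and every holonomy germ between points of $T$ is the holonomy of a leafwise path in $W$.
\end{corollary}

\begin{proof}
If $n=1$ take $W=M$. Otherwise apply Theorems \ref{thm:main} and \ref{thm:smooth} to $E=\C^{n-1}$. Every leaf contains points at which $W$ is transverse to $\cF$, and this provides $T$. By (ii), a leafwise path with ends in $W$ can be homotoped into $W$ within its leaf.
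\end{proof}

The proof of Theorem \ref{thm:main} does not use estimated transversality. We place a theta function in each chart of a finite atlas, and glue with a partition of unity that does not depend on $k$. By periodicity, the rescaled local models of the resulting section form a \emph{finite dimensional} family, however large the transversals are. The ordinary Sard theorem then confines the critical points of its norm to bounded clusters in each leaf. We make the section exactly holomorphic on these clusters, and the regions that separate them trap the gradient flow.

Several ideas come from earlier work on closed symplectic manifolds. The Gaussian sections and the Andreotti--Frankel argument are used as in \cite{Do96}, and as in Auroux \cite{Au97} for higher rank. Holomorphic corrections near non--degenerate critical points appear in \cite{Do99} and in Giroux \cite{Gi}, and $\Delta$ is a leafwise analogue of the skeleton in \cite{Bi,Gi}. Ruan \cite{Ru} reproved Donaldson's theorems using exponential sums as local models. The idea of tolerating isolated holomorphic singularities, and of controlling them by a lower bound on a surrounding sphere, is found there. For laminations by complex manifolds, holomorphic sections of positive bundles were built from Poincar\'e series by Gromov \cite{Gr} and Deroin \cite{De}.

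\section{Ingredients of the proof}

We first set up the local theory, and then give a criterion for a gradient flow to compute the relative topology of an open manifold.

\subsection{Standard charts on $2$--calibrated laminations}\label{sec:charts}

Fix a leafwise almost complex structure $J$ compatible with $\w$, and a leafwise unitary connection on $E$. Put $E_k=E\otimes\cL^k$ and $g_k=k\,\w(\cdot,J\cdot)$. From now on, derivatives and distances are taken along the leaves and measured with $g_k$. The constants $C$, and those implicit in $O(\cdot)$, do not depend on $k$ or on the point of $M$. Since $M$ is compact, the leaves are complete and have uniformly bounded geometry.

The \emph{model} is the trivial bundle of rank $r$ over $(\C^n,\w_0)$ with the connection
\[\nabla^0=d-\pi i\,\w_0(z,dz).\]
We call a section $\sigma$ of the model \emph{holomorphic} if $\nabla^0\sigma$ is complex linear. Equivalently, $\sigma=fe^{-\pi|z|^2/2}$ with $f$ a holomorphic map. We write $B_R$ and $S_R$ for the closed ball and the sphere of radius $R$ about $0\in\C^n$.

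Moser's argument with radial primitives, applied to the leafwise exponential maps, gives for each $p\in M$ a symplectic embedding $\Phi_p$ of a ball of fixed size in $T_p\cF$ into the leaf of $p$. It satisfies $\Phi_p(0)=p$ and $d\Phi_p(0)=\mathrm{id}$, and it depends smoothly on $p$. Choose unitary frames of $T_p\cF$ and $(E_k)_p$. The \emph{standard chart at $p$} is the map $z\mapsto\Phi_p(k^{-1/2}z)$, together with the unitary trivialization of $E_k$ given by parallel transport along rays. It takes $k\w$ to $\w_0$. On each fixed ball $B_R$ it takes $g_k$, $J$ and $\nabla$ to the corresponding objects of the model, up to errors $O(k^{-1/2})$ in every $C^m$ norm.

We need to measure how far a section is both from having a singular zero and from having a critical point of its norm. For $v\in\C^r$ and a real linear map $D\colon\C^n\to\C^r$, set
\[\mu(v,D)=\min_{e\in\C^r,\ |e|=1}\Big(|v-\langle v,e\rangle e|+\big|\mathrm{Re}\langle D\,\cdot\,,e\rangle\big|\Big).\]
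This function is invariant under $\mathrm O(2n)\times\mathrm U(r)$, and it is $1$--Lipschitz for the norm $|v|+|D|$. A smooth section $s$ of $E_k$ therefore defines a continuous function $\mu_s=\mu(s,\nabla s)$ on $M$. We use the same notation in the model. The following facts are immediate; for the first one take $e=s/|s|$.
\begin{enumerate}
\item[($\mu$1)] Where $s\neq0$ we have $\big|d|s|\big|\geq\mu_s$.
\item[($\mu$2)] Where $s=0$, $\mu_s$ is the smallest of the $2r$ singular values of $\nabla s$.
\item[($\mu$3)] $|\mu_s-\mu_{s'}|\le|s-s'|+|\nabla(s-s')|$, and $\mu_s$ is Lipschitz along the leaves with constant $\sup(|\nabla s|+|\nabla^2s|)$.
\end{enumerate}

\subsection{Gradient flows on open manifolds}

Our functions will be neither proper nor Morse on the leaves. By the \emph{index} of a critical point we mean the number of negative eigenvalues of its Hessian.

\begin{proposition}\label{pro:flow}
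Let $F$ be a complete Riemannian manifold and $h\colon F\to[0,\infty)$ a smooth function with bounded gradient. Let $Z=h^{-1}(0)$ and let $\varphi_t$ be the flow of $-\nabla h$. Assume that:
\begin{enumerate}
\item there is $R$ such that $d(x,\varphi_t(x))\le R$ for all $x\in F$ and $t\geq0$;
\item near each critical point $y$ there is an inequality $|dh|\geq\varepsilon|h-h(y)|^\alpha$, where $\varepsilon>0$ and $0<\alpha<1$ may depend on $y$;
\item every critical point outside $Z$ has index at least $m$.
\end{enumerate}
Then there is a closed subset $\Delta$ of $F$, disjoint from $Z$ and contained in a countable union of $C^1$ submanifolds of codimension at least $m$, such that $(\varphi_t)_{t\in[0,\infty]}$ is a strong deformation retraction of $F\setminus\Delta$ onto $Z$. Moreover, $\pi_j(F,Z)=\{1\}$ for $j<m$.
\end{proposition}

\begin{proof}
We start with the argument of \L ojasiewicz \cite{Lo}. Along an arc of trajectory on which (2) holds and $h>h(y)$, we have
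\[-\tfrac{d}{dt}(h-h(y))^{1-\alpha}\geq\varepsilon(1-\alpha)|\nabla h|.\]
If the arc starts at $x$, its length is thus at most $(h(x)-h(y))^{1-\alpha}/(\varepsilon(1-\alpha))$. Hence:
\begin{enumerate}
\item[$(*)$] Every neighborhood $O$ of a critical point $y$ contains an open neighborhood $O'$ of $y$ such that a forward trajectory which starts in $O'$, and along which $h\geq h(y)$, stays in $O$.
\end{enumerate}
By (1), the forward trajectory of any point $x$ has an accumulation point $y$. This point is critical, and $h\geq h(y)$ along the trajectory. By $(*)$ the trajectory converges to $y$, which we denote by $\varphi_\infty(x)$. Let $\Delta=\{x:\varphi_\infty(x)\notin Z\}$.

Suppose that $y=\varphi_\infty(x)$ lies in $Z$. Then the condition $h\geq h(y)$ in $(*)$ is automatic, and by (2) all critical points near $y$ lie in $Z$. Given a small closed neighborhood $O$ of $y$, choose $t_0$ with $\varphi_{t_0}(x)\in O'$. Then $\varphi_t(x')\in O$ for all $x'$ near $x$ and all $t\in[t_0,\infty]$. It follows that $\Delta$ is closed and that $\varphi$ is continuous on $[0,\infty]\times(F\setminus\Delta)$.

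To bound $\Delta$ we use the center--stable manifold theorem, in the way it is used for gradient descent in \cite{LPP}. It states that if a diffeomorphism has a fixed point $y$ with $m'$ eigenvalues of modulus greater than one, then there are an open neighborhood $O_y$ and a $C^1$ disk $D_y$ of codimension $m'$ which contains every point whose forward orbit stays in $O_y$ \cite[Theorem III.7]{Sh}. Apply it to $\varphi_1$ at the critical points outside $Z$, where $m'\geq m$ by (3). Countably many of the sets $O_y$ cover these critical points. The trajectory of a point of $\Delta$ eventually stays in one of them. So $\Delta$ is covered by the corresponding submanifolds $\varphi_{-l}(D_y)$, $l\in\mathbb N$.

Finally, let $\psi\colon(D^j,S^{j-1})\to(F,Z)$ be a map with $j<m$. The compact set $\psi^{-1}(\Delta)$ misses the boundary. By smoothing and general position near this set, a small homotopy relative to the boundary makes $\psi$ disjoint from $\Delta$. The flow then pushes it into $Z$.
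\end{proof}

The next statement is not needed for Theorem \ref{thm:main}. It applies, with $m=n$, to every Donaldson divisor in the sense of \cite{MPP}, in any codimension in which one exists. Indeed, Donaldson's index estimate \cite[Proposition 2]{MPP} is a pointwise computation on a leaf.

\begin{proposition}\label{pro:transverse}
Let $s$ be a smooth section of a Hermitian bundle over a compact lamination, transverse to zero on every leaf, with zero set $W$. If all leafwise critical points of $|s|^2$ outside $W$ have index at least $m$, then $\pi_j(F,F\cap W)=\{1\}$ for every leaf $F$ and all $j<m$.
\end{proposition}

\begin{proof}
By compactness there is $\varepsilon>0$ such that $\big|d|s|\big|\geq\varepsilon$ where $0<|s|\le\varepsilon$. Let $0<\delta<1/2$. Since $F$ has bounded geometry, a small multiple of a smoothed distance function is a proper function $\rho\geq0$ with $|d\rho|,|\nabla d\rho|<\delta$. Then $f=\log|s|+\rho$ has no critical points where $0<|s|\le\varepsilon$. The set $\{|s|\geq\varepsilon\}$ is compact in $M$, so for $\delta$ small all critical points of $f$ have index at least $m$. Perturbing $\rho$, we may assume that $f$ is Morse.

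The field $X=-|s|^2\nabla f$ extends to a bounded smooth field on $F$ that vanishes on $F\cap W$. Where $0<|s|\le\varepsilon$, it satisfies
\[d|s|(X)\le-\tfrac12\varepsilon^2|s|,\qquad d|s|(X)\le-\tfrac13\varepsilon|X|.\]
So the trajectories that enter this region converge to points of $F\cap W$, locally uniformly. Along any other trajectory in $F\setminus W$, the function $\rho$ is bounded because $f$ decreases. Such a trajectory stays in a compact set and converges to a critical point of $f$. The stable manifolds of these points have codimension at least $m$, and we conclude as in Proposition \ref{pro:flow}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The section is constructed in four lemmas. The first two produce an approximately holomorphic section whose almost critical points are clustered. The last two make it holomorphic on the clusters.

\subsection{Theta sections}

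Cover $M$ by finitely many foliated charts $U_1,\dots,U_\nu$ of the form $(x,t)\mapsto\Phi_t(x)$, where $t$ runs over a local transversal along which $T\cF$, $\cL$ and $E$ are given unitary frames. Trivialize $\cL$ and $E$ over $U_\alpha$ by parallel transport along rays. The connection of $\cL$ is then $d-\pi i\,\w_0(x,dx)$. Let $\chi_\alpha$ be a subordinate partition of unity.

Let $\Lambda_\alpha\colon U_\alpha\to\Sp$ be the positive square root of the matrix of $\w(\cdot,J\cdot)$ in the coordinates $x$. It satisfies $\Lambda_\alpha J=i\Lambda_\alpha$. Shrinking the charts, we assume that all $\Lambda_\alpha$ take values in a compact set $\mathcal A$. None of these choices depends on $k$. Put
\[\cQ=\big(\R\times\mathrm U(r)\times\mathrm U(n)\times\Sp\times\R^{2n}\big)^\nu,\qquad N=\dim\cQ+1.\]

The connection $\nabla^0$ is preserved by linear symplectic maps and by the operators
\[(\tau_a\sigma)(z)=e^{\pi i\w_0(a,z)}\sigma(z-a),\qquad a\in\R^{2n}=\C^n.\]
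They satisfy $\tau_a\tau_b=e^{\pi i\w_0(a,b)}\tau_{a+b}$. For a polynomial map $Q\colon\C^n\to\C^r$ write $G_Q=Qe^{-\pi|z|^2/2}$.

Let $\ell$ be a positive even integer. Let $\cP$ be the finite dimensional space of families $P=(P_a)_{a\in\Z^{2n}}$ of complex polynomial maps $\C^n\to\C^r$ of degree at most $2N-1$, such that $P_a$ depends only on $a$ modulo $\ell\Z^{2n}$. For $A\in\Sp$ and $P\in\cP$ define
\[\Theta_{A,P}=\sum_{a\in\Z^{2n}}\tau_a(G_{P_a}\circ A).\]
The series converges with all derivatives, locally uniformly in $(A,z)$. Since $\ell$ is even,
\begin{equation}\label{eq:periodic}
\tau_\gamma\Theta_{A,P}=\Theta_{A,P}\qquad\text{for all }\gamma\in\ell\Z^{2n}.
\end{equation}
Given $\theta=(w_\alpha,\kappa_\alpha,u_\alpha,A_\alpha,b_\alpha)_\alpha\in\cQ$ and $\bP=(P^\alpha)_\alpha\in\cP^\nu$, the formula
\[\sigma_{\theta,\bP}(z)=\sum_{\alpha=1}^\nu w_\alpha\,\kappa_\alpha\,\big(\tau_{-b_\alpha}\Theta_{A_\alpha,P^\alpha}\big)(A_\alpha^{-1}u_\alpha z)\]
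defines a holomorphic section of the model. Let $\cQ_0\subset\cQ$ be the compact set given by $w_\alpha\geq0$, $\sum w_\alpha=1$, $A_\alpha\in\mathcal A$ and $b_\alpha\in[0,\ell]^{2n}$. Note that $N$ was fixed before $\ell$.

\begin{lemma}\label{lem:generic}
If $\ell$ is large, there are $\bP\in\cP^\nu$ and $\eta>0$ with the following property. For every $\theta\in\cQ_0$, the inequality $\mu_{\sigma_{\theta,\bP}}\geq5\eta$ holds on the whole of at least one of the spheres $S_1,\dots,S_N$.
\end{lemma}

\begin{proof}
Let $\cJ=\C^r\times\mathrm{Hom}_\C(\C^n,\C^r)$ and $\mathbf S=S_1\times\dots\times S_N$. Consider the smooth map
\[\mathrm{ev}\colon\cP^\nu\times\cQ\times\mathbf S\to\cJ^N,\qquad(\bP,\theta,(z_j))\mapsto\big(\sigma_{\theta,\bP}(z_j),\nabla^0\sigma_{\theta,\bP}(z_j)\big)_{j}.\]
It is linear in $\bP$. We claim that, for $\ell$ large, this linear map is onto for all $\theta\in\cQ_0$ and $(z_j)\in\mathbf S$.

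Choose $\alpha$ with $w_\alpha>0$, and drop it from the notation. Choose $a\in\Z^{2n}$ with $a-b\in[0,1]^{2n}$. Let the polynomials of $P^\alpha$ indexed by $a+\ell\Z^{2n}$ be equal to $Q$, and let all other polynomials in $\bP$ vanish. Then
\[(w\kappa)^{-1}\sigma_{\theta,\bP}(z)=\sum_{\gamma\in\ell\Z^{2n}}\epsilon_\gamma\,\big(\tau_{A(a-b+\gamma)}G_Q\big)(uz),\]
where the $\epsilon_\gamma$ are constants of modulus one. The term $\gamma=0$ is $Q(uz-A(a-b))$ times a nowhere vanishing function. Polynomials of degree at most $2N-1$ realize arbitrary $1$--jets at $N$ distinct points, so the contribution of this term to $\mathrm{ev}$ is a surjective function of $Q$. It has a right inverse bounded independently of $\ell$, because $(A,u,a-b,(z_j))$ ranges over a fixed compact set. The other terms have $C^1(B_N)$ norm at most $C|Q|e^{-|\gamma|}$. Their total contribution tends to zero as $\ell\to\infty$, which proves the claim.

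Fix such an $\ell$. Then $\mathrm{ev}$ is a submersion on $\cP^\nu\times\mathcal O\times\mathbf S$ for some open neighborhood $\mathcal O$ of $\cQ_0$. The zero set of $\mu$ in $\cJ$ is the image of the manifold
\[\Sigma=\{([e],v,D)\in\mathbb{CP}^{r-1}\times\cJ\ :\ v\in\C e,\ \langle D\,\cdot\,,e\rangle=0\},\]
whose real dimension is $2(r-1)+2+2n(r-1)=\dim\cJ-2n$. The fiber product of $\mathrm{ev}$ with $\Sigma^N\to\cJ^N$ is therefore a manifold of dimension
\[\dim\cP^\nu+\dim\cQ+N(2n-1)-2nN=\dim\cP^\nu-1.\]
By Sard's theorem, some $\bP$ lies outside its projection to $\cP^\nu$. For this $\bP$ and any $\theta\in\cQ_0$, the function $\mu_{\sigma_{\theta,\bP}}$ cannot have a zero on each of the $N$ spheres. So the continuous function $\theta\mapsto\max_j\min_{S_j}\mu_{\sigma_{\theta,\bP}}$ is positive on the compact set $\cQ_0$. Let $5\eta$ be its minimum.
\end{proof}

Fix $\ell$, $\bP$ and $\eta$ as in the lemma. Define a smooth section of $E_k$ by
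\[s'_k=\sum_{\alpha=1}^\nu\chi_\alpha(x,t)\,\Theta_{\Lambda_\alpha(x,t),P^\alpha}(k^{1/2}x),\]
where each summand is written in the coordinates and trivializations of $U_\alpha$.

\begin{lemma}\label{lem:model}
For every standard chart there is $\theta\in\cQ_0$ such that, in this chart, $\|s'_k-\sigma_{\theta,\bP}\|_{C^2(B_{4N})}=O(k^{-1/2})$.
\end{lemma}

\begin{proof}
Let $p$ be the center of the chart and put $w_\alpha=\chi_\alpha(p)$. We compare the summands one at a time. If the image of $B_{4N}$ misses $\supp\chi_\alpha$, both summands vanish. Otherwise, for $k$ large, this image lies in a single plaque and in a fixed compact subset of $U_\alpha$. Put
\[A_\alpha=\Lambda_\alpha(p),\qquad b=k^{1/2}x(p),\qquad y=k^{1/2}x-b.\]
Change the trivialization of $\cL^k$ on this plaque by the factor $e^{-\pi i\w_0(b,y)}$. Its connection becomes $d-\pi i\,\w_0(y,dy)$, and the summand becomes $\chi_\alpha\cdot(\tau_{-b}\Theta_{\Lambda_\alpha,P^\alpha})(y)$. By \eqref{eq:periodic}, replacing $b$ in $\tau_{-b}$ with its representative $b_\alpha\in[0,\ell]^{2n}$ only introduces a constant phase. In particular, the derivatives of $(\tau_{-b}\Theta_{A,P^\alpha})(y)$ in $(A,y)$ are bounded on compact sets, uniformly in $b$.

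Now pass to the standard coordinate $z$. In every $C^m$ norm on $B_{4N}$ we have
\[\chi_\alpha=w_\alpha+O(k^{-1/2}),\qquad\Lambda_\alpha=A_\alpha+O(k^{-1/2}),\qquad y=Tz+O(k^{-1/2}),\]
where $T=d(x\circ\Phi_p)_0$. The matrix $u_\alpha=A_\alpha T$ is symplectic and complex linear, hence unitary. Since $T$ is symplectic, the connection of $E_k$ is $\nabla^0+O(k^{-1/2})$ in the present trivialization, as it is in the standard one. The transition function between the two is therefore a constant unitary matrix, up to $O(k^{-1/2})$ in every $C^m$ norm. Let $\kappa_\alpha$ be the product of this matrix and the phase above.
\end{proof}

Write $\mu'=\mu_{s'_k}$. As $\cQ_0$ is compact, Lemma \ref{lem:model} gives
\begin{equation}\label{eq:bounds}
|s'_k|+|\nabla s'_k|+|\nabla^2s'_k|\le C,\qquad|\bar\partial s'_k|\le Ck^{-1/2}.
\end{equation}
Together with Lemma \ref{lem:generic}, it also shows that for $k$ large
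\begin{equation}\label{eq:sphere}
\text{in every standard chart, }\mu'>4\eta\text{ on one of the spheres }S_1,\dots,S_N.
\end{equation}

\subsection{The holomorphic correction}

By \eqref{eq:sphere}, the compact set $K=\{\mu'\le4\eta\}$ meets the leaves in clusters of bounded diameter. These may merge and split as the leaf varies. We can nevertheless assign a center to each of them continuously.

\begin{lemma}\label{lem:center}
For $k$ large there are an open set $U\supset K$ and a smooth map $c\colon U\to M$, locally constant along the leaves, such that $c(x)$ lies in the leaf of $x$ at distance at most $2N$ from $x$.
\end{lemma}

\begin{proof}
Let $p\in K$. The standard charts at the points $t$ of a local transversal through $p$ form a foliated chart $(z,t)$. By \eqref{eq:sphere}, $S_j\times\{p\}$ misses $K$ for some $j\le N$. Since $K$ is closed, there is a compactly supported function $\psi(t)\geq0$, with $\psi(p)>0$, such that the compact set $Y_p=S_j\times\supp\psi$ misses $K$.

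Define $\psi_p\colon M\to\R$ to be $\psi(t)$ at the points of the chart with $|z|<j$, and zero elsewhere. Outside $Y_p$ this function is smooth and locally constant along the leaves. Let $e_p(z,t)=(0,t)$ be the center of the plaque. Where $\psi_p(x)>0$, the distance from $x$ to $e_p(x)$ is less than $2N$.

Choose finitely many points $p$ so that $\sum\psi_p>0$ on $K$, and put
\[U=\Big\{x\in M\setminus\bigcup Y_p\ :\ \sum\psi_p(x)>0\Big\}.\]
For $x\in U$, let $c(x)$ be the Riemannian center of mass, in the leaf, of the points $e_p(x)$ with weights $\psi_p(x)$. That is, $c(x)$ minimizes $\sum\psi_p(x)\,d(\,\cdot\,,e_p(x))^2$. As $k\to\infty$, the curvature of $g_k$ tends to zero and its injectivity radius tends to infinity. So for $k$ large the minimum is unique and non--degenerate, and lies within distance $2N$ of $x$ \cite{Ka}. By the implicit function theorem $c$ is smooth. It is locally constant along the leaves because the points and the weights are.
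\end{proof}

Each $x\in U$ has a coordinate $\zeta(x)\in B_{3N}$ in the standard chart at $c(x)$. Let $\Pi$ be the $L^2$--orthogonal projection onto holomorphic maps on $B_{4N}$. It commutes with unitary changes of frame. It is given by the Bergman kernel of the ball, which is smooth on $B_{3N}\times B_{4N}$, so
\begin{equation}\label{eq:bergman}
\|\Pi f\|_{C^1(B_{3N})}\le C\|f\|_{C^0(B_{4N})}.
\end{equation}
Given a smooth section $\sigma$ of $E_k$ and $x\in U$, write $\sigma=fe^{-\pi|z|^2/2}$ in the standard chart at $c(x)$, and define in that chart
\[(H\sigma)(x)=(\Pi f)(\zeta(x))\,e^{-\pi|\zeta(x)|^2/2}.\]
This does not depend on the frames, and $H\sigma$ is a smooth section of $E_k$ over $U$.

Fix a smooth $\mathrm O(2n)\times\mathrm U(r)$--invariant function $\beta_0(v,D)$, equal to $1$ where $\mu\le2\eta$ and to $0$ where $\mu\geq3\eta$. The function $\beta=\beta_0(s'_k,\nabla s'_k)$ is smooth and supported in $K$. By \eqref{eq:bounds}, $|\beta|+|d\beta|\le C$. For any $\sigma$ put
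\[\widetilde\sigma=\sigma+\beta\,(H\sigma-\sigma).\]
The section of Theorem \ref{thm:main} is $s_k=\widetilde{s'_k}$. Let $V=\{\mu'<2\eta\}$.

\begin{lemma}\label{lem:correct}
For $k$ large, the following holds:
\begin{enumerate}
\item $|s_k-s'_k|+|\nabla(s_k-s'_k)|=O(k^{-1/2})$;
\item for every leaf $F$, each connected component $V_0$ of $F\cap V$ lies in the ball $B_{3N}$ of a standard chart, and in this chart $s_k|_{V_0}=fe^{-\pi|z|^2/2}$ with $f$ holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
On a component of $F\cap U$ the map $c$ is constant, so $Hs'_k$ is computed there in a single standard chart. This gives (2), since $s_k=Hs'_k$ on $V$. In that chart write $s'_k=f'e^{-\pi|z|^2/2}$. By Lemma \ref{lem:model}, $f'=f_0+f_1$ with $f_0$ holomorphic and $\|f_1\|_{C^2(B_{4N})}=O(k^{-1/2})$. Then $\Pi f'-f'=\Pi f_1-f_1$, and (1) follows from \eqref{eq:bergman} and the bound on $\beta$.
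\end{proof}

\subsection{Conclusion of the proof}

The only properties of $s_k$ that we shall use are those in Lemma \ref{lem:correct}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $s=s_k$ and $W=s^{-1}(0)$, and fix a leaf $F$. By Lemma \ref{lem:correct}, \eqref{eq:bounds} and ($\mu$3), for $k$ large we have
\begin{equation}\label{eq:good}
|s|+|\nabla s|\le C,\qquad|\bar\partial s|\le Ck^{-1/2},\qquad\mu_s\geq\eta/2\ \text{ wherever }\mu'\geq\eta.
\end{equation}

We first prove (i). Consider a zero of $s$ at which $\mu'\geq\eta$. By ($\mu$2) and \eqref{eq:good}, $\nabla s$ is onto, with a right inverse of norm at most $2/\eta$, and its antilinear part is $O(k^{-1/2})$. Its kernel is thus $O(k^{-1/2})$--close to a complex subspace, and is symplectic for $k$ large.

Every other zero lies in a component $V_0$ of $F\cap V$. There $F\cap W=f^{-1}(0)$, with $f$ holomorphic in a Darboux chart. Where $df$ is onto, this set is a complex submanifold of the chart, hence symplectic. The remaining zeros form an analytic subset of $V_0$. By \eqref{eq:good} this subset is contained in $V_0\cap\{\mu'\le\eta\}$, which is compact because $V_0$ is bounded and $\mu'=2\eta$ on its boundary. A compact analytic subset of an open set of $\C^n$ is finite. This proves (i).

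Properties (ii) and (iii) will follow from Proposition \ref{pro:flow}, applied to $h=|s|^2$ on $(F,g_k)$ with $m=n-r+1$, provided that $R$ is independent of $k$ and $F$. We check its three hypotheses.

\smallskip
(1) By ($\mu$3) and \eqref{eq:bounds} there is $\delta\in(0,1/2)$, independent of $k$, such that $\mu'\geq\eta$ within distance $\delta$ of any point where $\mu'>4\eta$. Suppose that the trajectory of $x$ reaches distance $2N$ from $x$. It does not meet $W$, which consists of fixed points. It must cross the sphere provided by \eqref{eq:sphere} in the standard chart at $x$. Hence, before reaching distance $2N$, it runs through an arc of length $\delta$ on which $\mu'\geq\eta$. Along this arc $|s|$ drops by at least $\delta\eta/2$, by ($\mu$1) and \eqref{eq:good}.

Now restart from the first point at distance $2N$. Since $|s|\le C$ and $|s|$ never increases, this can happen at most $2C/(\delta\eta)$ times. So (1) holds with $R=2N(1+2C/(\delta\eta))$.

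\smallskip
(2) On a component $V_0$, the function $h=|f|^2e^{-\pi|z|^2}$ is real analytic in the chart, and (2) is the \L ojasiewicz gradient inequality \cite{Lo}. By ($\mu$1) and \eqref{eq:good}, a critical point outside $V$ is a zero of $s$, and near it $|dh|=2|s|\,\big|d|s|\big|\geq\eta\,h^{1/2}$.

\smallskip
(3) As we just saw, a critical point $y\notin W$ lies in some $V_0$, where $\log h=\log|f|^2-\pi|z|^2$. The complex subspace
\[X=\{\xi\in\C^n: df_y(\xi)\in\C f(y)\}\]
has complex dimension at least $n-r+1$, and the Levi form of $\log|f|^2$ vanishes on it. So the Hessian $B$ of $\log h$ at $y$ satisfies
\[B(\xi,\xi)+B(i\xi,i\xi)=-4\pi|\xi|^2,\qquad\xi\in X.\]
If $B$ is non--negative on a real subspace $X_+\subset X$, then $X_+\cap iX_+=0$, and hence $\dim_\R X_+\le\dim_\C X$. The index of $y$ is therefore at least $\dim_\C X\geq n-r+1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:smooth} and \ref{thm:sharp}}

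\begin{proof}[Proof of Theorem \ref{thm:smooth}]
For a foliation, all the choices in Sections \ref{sec:charts} and \ref{sec:proof} can be made $C^\infty$ on $M$, and then so are $c$, $\beta$ and $s_k$. Fix a large $k$. We shall perturb $s_k$ within the sections of the form $\widetilde\sigma$, all of which satisfy (2) in Lemma \ref{lem:correct}.

In the notation used to define $H\sigma$, the formula $j\sigma(x)=\big(\Pi f(\zeta(x)),\,d(\Pi f)(\zeta(x))\big)$ defines a $C^\infty$ section over $V$ of the bundle
\[c^*E_k\oplus\mathrm{Hom}_\C(c^*T\cF,c^*E_k).\]
It records the holomorphic $1$--jet of $\widetilde\sigma$ along the leaves. Any value at a given point $x$ is attained: take $f$ affine on the ball $B_{4N}$ of the chart at $c(x)$, and extend the corresponding section from this embedded disk to $M$. By compactness, there is a finite dimensional space of sections $\sigma$ whose jets $j\sigma$ span the bundle over an open set $V_1$ with $\{\mu'\le\eta\}\subset V_1\subset V$.

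By parametric transversality, for almost every $\sigma$ in this space, $j(s'_k+\sigma)$ is transverse over $V_1$ to the submanifolds
\[\{(v,D):v=0\}\qquad\text{and}\qquad\{(v,D):v=0,\ \operatorname{rank}D=r-l\},\quad1\le l\le r.\]
Choose such a $\sigma$ with $\|\widetilde\sigma\|_{C^1}\le k^{-1/2}$, and replace $s_k$ by $s_k+\widetilde\sigma$. Lemma \ref{lem:correct} still holds, and so does Theorem \ref{thm:main}.

The new section is transverse to zero on $V_1$. Outside $V_1$ it is even transverse to zero along the leaves, by \eqref{eq:good}. So $W_k$ is a submanifold, dual to the Euler class $c_r(E_k)$. It is transverse to $\cF$ exactly where the leafwise derivative of the section is onto, and we saw in the proof of (i) that it cuts the leaves symplectically there. The other points form the preimage of the submanifolds with $l\geq1$. These have codimension $2r+2l(n-r+l)\geq2n+2$, while $\dim M=2n+q$.
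\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $W$ be a $2$--calibrated submanifold of codimension two, and let $L$ be the line bundle whose Chern class $\lambda$ is dual to $W$. There is a splitting of symplectic bundles
\begin{equation}\label{eq:split}
T\cF|_W\cong(TW\cap T\cF)\oplus L|_W.
\end{equation}
Thus $T^*\cF\otimes L$ has a nowhere vanishing section over $W$, and
\begin{equation}\label{eq:chern}
\lambda\cdot c_n(T^*\cF\otimes L)=0.
\end{equation}

(a) Foliate $M_0=\mathbb{CP}^n\times S^2$ by the copies of $\mathbb{CP}^n$, and let $\w$ be the sum of the standard integral forms of the factors. For $\lambda=k[\w]$, the left hand side of \eqref{eq:chern} is a polynomial in $k$ with leading coefficient $[\w]^{n+1}\neq0$. So for $k$ large no $2$--calibrated submanifold of $M_0$ is dual to $k[\w]$.

Now let $M=M_0\times T^{q-2}$, with the same leaves. If a slice $M_0\times\{t\}$ contained no tangency of $W_k$, then $W_k$ would cut it in a $2$--calibrated submanifold dual to $k[\w]$. Hence the tangency set projects onto $T^{q-2}$, and has dimension at least $q-2$. The same slicing excludes $2$--calibrated submanifolds of $M$ dual to $k[\w]$.

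\smallskip
(b) Multiplying by a torus as above, it is enough to treat $q=2$. Let $Y$ be a closed surface of genus two, and let $u\in H^2(Y)$ and $v\in H^2(S^2)$ be the positive generators. Let $\mathcal V\to Y\times S^2$ be the complex bundle of rank two with $c_1=0$ and $c_2=uv$, and let $M=\mathbb P(\mathcal V)$. The class $\xi=c_1(\mathcal O(1))$ satisfies $\xi^2=-uv$ and $\xi uv[M]=1$, and $\xi,u,v$ is a basis of $H^2(M;\Z)$.

Foliate $M$ by the fibers of $M\to S^2$, which are sphere bundles over $Y$. To calibrate it, take a closed form in the class $\xi$ that is positive on the fibers of $M\to Y\times S^2$, and add a large multiple of an integral area form of $Y$. Then $c_1(T\cF)=2\xi-2u$.

Suppose that $W$ is $2$--calibrated and that $\pi_0(F,F\cap W)=\pi_1(F,F\cap W)=\{1\}$. Then $W\to S^2$ is a fiber bundle. Its fiber $Z=F\cap W$ is a connected surface whose fundamental group surjects onto $\pi_1(Y)$, so $Z$ has genus at least two. The identity component of the diffeomorphism group of such a surface is contractible \cite{EE}. Hence $W\cong Z\times S^2$ over $S^2$. Let $u'\in H^2(Z)$ be the positive generator, and write
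\[\lambda=d\xi+au+bv,\qquad\xi|_W=xu'+yv,\]
with integer coefficients. The class $u$ vanishes on spheres and $uv[W]=d$, so $u|_W=du'$. We evaluate $\xi^2$ and $\xi u$ on $[W]$, once in $M$ and once in $W$. We also evaluate the first Chern class of \eqref{eq:split} on $\{\mathrm{pt}\}\times S^2$. This gives
\[-d=2xy,\qquad b=dy,\qquad2y=dy+b.\]
So $d$ is even and $y(d-1)=0$, whence $y=0$ and $d=0$. Therefore $Z$ is homologous in $F$ to $a$ times the fiber of $F\to Y$. Since $Z$ is symplectic, $a>0$. The adjunction formula now gives $\chi(Z)=2a>0$, a contradiction.

\smallskip
(c) Let $\mathcal V$ be the tautological bundle over the Grassmannian of $(n+1)$--planes in $\C^{2n+2}$. Foliate $M=\mathbb P(\mathcal V)$ by its fibers $\mathbb{CP}^n$, and calibrate it with an integral K\"ahler form. Let $x_0,\dots,x_n$ be the Chern roots of $\mathcal V$, with $x_0=c_1(\mathcal O(-1))$. The cohomology of the flag manifold $M$ is a quotient of the ring of polynomials in $x_0,\dots,x_n$ that are symmetric in $x_1,\dots,x_n$, and there are no relations in polynomial degree at most $n+1$. So \eqref{eq:chern} is the identity of polynomials
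\[\lambda\prod_{j=1}^n(\lambda-x_j+x_0)=0.\]
For $n\geq2$ the form $x_j-x_0$ is not symmetric in $x_1,\dots,x_n$, so $\lambda=0$. But a non--empty $W$ meets some leaf in a closed symplectic hypersurface, which cannot be null--homologous.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Au97} Auroux, D. Asymptotically holomorphic families of symplectic submanifolds. Geom. Funct. Anal. 7 (1997), 971--995.
\bibitem{Bi} Biran, P. Lagrangian barriers and symplectic embeddings. Geom. Funct. Anal. 11 (2001), 407--464.
\bibitem{CC} Candel, A.; Conlon, L. Foliations I. Graduate Studies in Mathematics, 23. Amer. Math. Soc., Providence, 2000.
\bibitem{De} Deroin, B. Laminations dans les espaces projectifs complexes. J. Inst. Math. Jussieu 7 (2008), 67--91. arXiv:math/0410376.
\bibitem{Do96} Donaldson, S. K. Symplectic submanifolds and almost-complex geometry. J. Differential Geom. 44 (1996), 666--705.
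\bibitem{Do99} Donaldson, S. K. Lefschetz pencils on symplectic manifolds. J. Differential Geom. 53 (1999), 205--236.
\bibitem{EE} Earle, C. J.; Eells, J. A fibre bundle description of Teichm\"uller theory. J. Differential Geom. 3 (1969), 19--43.
\bibitem{FW86} Ferry, S. C.; Wasserman, A. G. Morse theory for codimension-one foliations. Trans. Amer. Math. Soc. 298 (1986), 227--240.
\bibitem{Gi} Giroux, E. Remarks on Donaldson's symplectic submanifolds. Pure Appl. Math. Q. 13 (2017), 369--388. arXiv:1803.05929.
\bibitem{Gr} Gromov, M. Topological invariants of dynamical systems and spaces of holomorphic maps. I. Math. Phys. Anal. Geom. 2 (1999), 323--415.
\bibitem{IM04} Ibort, A.; Mart\'inez Torres, D. Approximately holomorphic geometry and estimated transversality on 2-calibrated manifolds. C. R. Math. Acad. Sci. Paris 338 (2004), 709--712.
\bibitem{Ka} Karcher, H. Riemannian center of mass and mollifier smoothing. Comm. Pure Appl. Math. 30 (1977), 509--541.
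\bibitem{LPP} Lee, J. D.; Panageas, I.; Piliouras, G.; Simchowitz, M.; Jordan, M. I.; Recht, B. First-order methods almost always avoid strict saddle points. Math. Program. 176 (2019), 311--337.
\bibitem{Lo} \L ojasiewicz, S. Sur les trajectoires du gradient d'une fonction analytique. Seminari di Geometria 1982--1983, Univ. Bologna, 1984, 115--117.
\bibitem{Ma13} Mart\'inez Torres, D. Codimension-one foliations calibrated by nondegenerate closed 2-forms. Pacific J. Math. 261 (2013), 165--217.
\bibitem{MPP} Mart\'inez Torres, D.; del Pino, \'A.; Presas, F. The foliated Lefschetz hyperplane theorem. Nagoya Math. J. 231 (2018), 115--127. arXiv:1410.3043.
\bibitem{Ru} Ruan, W.-D. Exponential sums, peak sections, and an alternative version of Donaldson's theorems. arXiv:math/0602118.
\bibitem{Sh} Shub, M. Global stability of dynamical systems. Springer, New York, 1987.
\bibitem{Su79} Sullivan, D. A homological characterization of foliations consisting of minimal surfaces. Comment. Math. Helv. 54 (1979), 218--223.
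\end{thebibliography}

\end{document}
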